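\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sign{sign}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}

\title{Rigidity of balls in mixed norms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Malykhin and Ryutin found all tuples $(p_1,p_2,q_1,q_2)$ for which the ball
$B_{p_1,p_2}^{s,b}$ is rigid in $\ell_{q_1,q_2}^{s,b}$. We give a short proof
of their theorem that relies on no earlier estimates of widths. All the lower
bounds come from one greedy construction, and the resulting constant does not
depend on the tuple. All the upper bounds come from approximation by periodic
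sequences.
\end{abstract}

\paragraph{Introduction.}

Widths of finite-dimensional balls in mixed norms arise when classes of
functions of several variables are discretized. The first question about such a
ball is whether it is \textit{rigid}, that is, whether subspaces of proportional
codimension approximate it no better, up to a constant factor, than the origin
does. Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR} answered this question
completely. The aim of this note is to prove their result by elementary means.

Let us fix the notation. For a subset $K$ of a normed space $X$, the Kolmogorov
width is
$$
d_n(K,X) := \inf_{\dim Q\le n}\,\sup_{x\in K}\dist(x,Q),
\qquad \dist(x,Q):=\inf_{y\in Q}\|x-y\|_X,
$$
with $Q$ running over linear subspaces of $X$. Put $N=sb$ and regard elements of
$\R^N$ as $s\times b$ matrices $x$ with columns $x[1],\ldots,x[b]$. The space
$\ell_{q_1,q_2}^{s,b}$ has the norm
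$$
\|x\|_{q_1,q_2} := \bigl\|(\|x[1]\|_{q_1},\ldots,\|x[b]\|_{q_1})\bigr\|_{q_2}
$$
and the unit ball $B_{q_1,q_2}^{s,b}$. We write $u\otimes v$ for the matrix
$(u_iv_j)$, $\one_S$ for the indicator vector of a set $S$, $e_j$ for the basis
vectors, and $q'$ for the exponent conjugate to $q$. H\"older's inequality gives
$\langle x,z\rangle\le\|x\|_{q_1,q_2}\|z\|_{q_1',q_2'}$ and
\begin{equation}
    \label{holder}
    \|u\|_q\le m^{(1/q-1/p)_+}\|u\|_p,\quad u\in\R^m,
\end{equation}
where $h_+=\max\{h,0\}$. Inequality~\eqref{holder} is sharp, so applying it
twice we find
$$
d_0 := d_0(B_{p_1,p_2}^{s,b},\ell_{q_1,q_2}^{s,b})
= s^{(1/q_1-1/p_1)_+}\,b^{(1/q_2-1/p_2)_+}.
$$

The ordinary ball $B_p^N$ is rigid in $\ell_q^N$ if and only if
$q\le\max\{p,2\}$; see~\cite{Piet74,Glus83}. For mixed norms, rigidity was
established gradually, for various tuples $(p_1,p_2,q_1,q_2)$.
E.M.~Galeev~\cite{Gal90} treated $(1,\infty,2,q)$, $1<q<\infty$, by a method of
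E.D.~Gluskin~\cite{G87}. For the endpoint $(1,\infty,2,1)$, the estimate of
A.D.~Izaak~\cite{Iza94} lost a logarithmic factor, and the right order was found
by Malykhin and Ryutin~\cite{MR17}. The same authors~\cite{MR25} dealt with
$(p_1,p_2,q,q)$, $1\le q\le2$, using averaged widths of random vectors. Their
final result~\cite{MR} reads as follows.

\begin{theorem}
    Let $p_1,p_2,q_1,q_2\in[1,\infty]$, $s,b\in\mathbb N$, $N=sb$. Call the
    tuple $(p_1,p_2,q_1,q_2)$ exceptional if
    $$
    q_1<\min\{p_1,q_2\}\quad\mbox{and}\quad p_2<q_2\le 2.
    $$

    A) If (i) $q_1\le\max\{p_1,2\}$, (ii) $q_2\le\max\{p_2,2\}$, and (iii) the
    tuple is not exceptional, then for all $\eps>0$ and $0\le n\le N(1-\eps)$,
    $$
    d_n(B_{p_1,p_2}^{s,b},\ell_{q_1,q_2}^{s,b}) \ge \frac{\eps^{5/2}}{100}\,d_0.
    $$

    B) If one of (i)--(iii) fails, then there is $\gamma>0$, depending only on
    the tuple, such that
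    $$
    d_n(B_{p_1,p_2}^{s,b},\ell_{q_1,q_2}^{s,b}) \le t^{-\gamma}d_0
    $$
    whenever $t:=\min\{s,b\}$ is large enough and $n\ge Nt^{-\gamma}$.
\end{theorem}

In~\cite{MR} the constant in A) is an unspecified $c(q_2,\eps)$, so the statement
above is slightly stronger.

The original proof of A) reduces it to the classical widths of $B_p^N$ and to
the results of~\cite{MR25} and~\cite{MR17}, the latter extended from $n=N/2$ to
$n\le N(1-\eps)$. The hardest ingredient is~\cite{MR17}. There one picks, in the
annihilator of the approximating subspace, successive unit vectors that have a
large coordinate and vanish on a growing set of coordinates. Their signs are
chosen at the end, by a vector balancing lemma that rests on the $S$-inequality,
the Gaussian correlation inequality and a partial colouring theorem.

Lemma~\ref{lem_greedy} below takes this way of picking vectors
from~\cite{MR17}. The difference is that the vanishing set is determined by the
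current \emph{signed sum}. Then no block can grow large, and the signs need only
control the Euclidean norm, which is done by the familiar rule of choosing a
non-acute angle at every step. By building several sums at once we also cover
the cases that required~\cite{MR25}.

In part B) we keep two ideas of~\cite{MR}: the reduction to matrices with one
nonzero column, and the spreading of the error over many columns. In~\cite{MR}
the spreading is done with designs formed by affine lines over finite fields,
the case $s<b$ is treated separately, and the failure of (i) or (ii) is handled
by~\cite{Glus83}. Here periodic sequences with consecutive periods serve all
these purposes. Averaging residue classes over several moduli, as in case a) of
Lemma~\ref{lem_approx}, is a known device in data stream algorithms;
see~\cite{GM07,NNW12}.

\begin{example}
    Take the exceptional tuple $(\infty,1,1,2)$, for which $d_0=s$. Let $k$
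    divide $s$, let $r\ge1$, $kr^2\le b$, and $m=\lceil b/r\rceil$. Split the
    rows into $k$ equal bands and require the rows of the $a$-th band to have
    period $m+a$. Such matrices form a subspace of dimension at most $4N/r$. An
    extreme point of $B_{\infty,1}^{s,b}$ is a single column of signs; continue
    it periodically. By Lemma~\ref{lem_periods}, the copies from different bands
    never share a column. So the difference has at most $kr$ nonzero columns,
    each of $\ell_1$-norm $s/k$, and the error is at most $s\sqrt{r/k}$.
\end{example}

We now turn to the proof, which uses none of the results quoted above.

\paragraph{A) Lower bounds.}

We may assume that $\eps\le1$. Put $\delta:=\sqrt{\eps/8}$, and let $z|_C$ denote
the restriction of a vector $z$ to a set of coordinates $C$.

\begin{lemma}
    \label{lem_greedy}
    Let the $N$ coordinates be split into cells of equal size, and let the cells
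    be split into groups of $k$ cells each. Then every subspace $E\subset\R^N$
    with $\dim E\ge\eps N$ contains a vector $z$ such that
    \begin{itemize}
        \item[1)] $\|z\|_2^2\le k$, and $\|z|_C\|_2\le2$ for every cell $C$;
        \item[2)] in some group, at least $\eps^2k/16$ cells contain a
            coordinate $i$ with $|z_i|\ge\delta$.
    \end{itemize}
\end{lemma}

\begin{proof}
    Let $M$ be the number of cells. For each group $G$ we maintain a vector
    $z^G\in E$, initially zero. Call a cell $C$ \textit{frozen} if
    $\|z^G|_C\|_2\ge\delta$ for some group $G$, not necessarily the one
    containing $C$. As long as at most $\eps M/2$ cells are frozen, we perform
    the following step.

    The vectors of $E$ that vanish on all frozen cells form a subspace $F$ with
    $\dim F\ge\eps N/2$. If $P$ is the orthogonal projection onto $F$, then
    $\sum_i\|Pe_i\|_2^2=\dim F$, so $\|Pe_i\|_2\ge\sqrt{\eps/2}=2\delta$ for
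    some $i$. The unit vector $v:=Pe_i/\|Pe_i\|_2\in F$ has
    $v_i=\|Pe_i\|_2\ge2\delta$. In particular, the cell containing $i$ is not
    frozen. Let $G$ be the group of this cell. We \textit{mark} the coordinate
    $i$ and replace $z^G$ by $z^G\pm v$, choosing the sign so that
    $\langle z^G,\pm v\rangle\le0$. Thus $\|z^G\|_2^2$ grows by at most $1$.

    A step changes nothing on the frozen cells, so they stay frozen. On any
    other cell the norm of $z^G$ was less than $\delta$ and is now less than
    $1+\delta$. Hence $\|z^G|_C\|_2\le2$ for all $G$ and $C$ at all times.
    Moreover, after the step $|z^G_i|\ge2\delta-\delta=\delta$. So the cell
    containing $i$ becomes frozen, and $z^G_i$ never changes again. It follows
    that the marked coordinates lie in distinct cells and that the process stops.

    Let $n_G$ be the final number of marked coordinates in the group $G$. Then
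    $\|z^G\|_2^2\le n_G\le k$. At the end more than $\eps M/2$ cells are frozen,
    whence
    $$
    \sum_G n_G\ge\sum_G\|z^G\|_2^2\ge\delta^2\,\frac{\eps M}2=\frac{\eps^2M}{16}.
    $$
    There are $M/k$ groups, so $n_G\ge\eps^2k/16$ for one of them. Take $z=z^G$.
\end{proof}

Assume (i)--(iii). We choose the cells according to $(p_1,q_1)$ and the groups
according to $(p_2,q_2)$. Below, $s_0$ is the number of cells in a column and
$b_0$ is the number of columns in a group.
\begin{itemize}
    \item If $p_1\le q_1\le2$, the cells are the columns, and $s_0=1$. Otherwise
        $p_1\ge q_1$ by~(i); then the cells are single entries, and $s_0=s$.
    \item If $p_2\ge q_2$, all cells form one group, and $b_0=b$. Otherwise
        $p_2<q_2\le2$ by~(ii); then the groups are the columns, and $b_0=1$.
\end{itemize}
In every case $k=s_0b_0$ and $d_0=s_0^{1/q_1-1/p_1}b_0^{1/q_2-1/p_2}$.

Given a subspace $Q$ with $\dim Q\le N(1-\eps)$, apply Lemma~\ref{lem_greedy} to
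$E=Q^\perp$. Let us check that the resulting vector satisfies
\begin{equation}
    \label{dual_bound}
    \|z\|_{q_1',q_2'}\le 2s_0^{1/q_1'}b_0^{1/q_2'}.
\end{equation}

Case a) $p_2\ge q_2$. Since $b_0=b$, it suffices to have
$\|z[j]\|_{q_1'}\le2s_0^{1/q_1'}$ for all $j$. If the cells are entries, this
holds because $\|z\|_\infty\le2$. If they are columns, it holds because
$q_1'\ge2$ and $\|z[j]\|_2\le2$.

Case b) $p_2<q_2\le2$, and the cells are columns. Here $q_1',q_2'\ge2$ and $k=1$,
so $\|z\|_{q_1',q_2'}\le\|z\|_2\le1$.

Case c) $p_2<q_2\le2$, and the cells are entries. Then $q_1\ge q_2$. Indeed, if
$q_1<q_2\le2$, our choice of cells means that $q_1<p_1$, and the tuple is
exceptional. So $q_1'\le q_2'$ and $2\le q_2'<\infty$. From $\|z\|_\infty\le2$
and $\|z\|_2^2\le s$ we get $\|z\|_{q_2'}\le2s^{1/q_2'}$, and~\eqref{holder}
yields
$$
\|z\|_{q_1',q_2'}\le s^{1/q_1'-1/q_2'}\|z\|_{q_2'}\le2s^{1/q_1'}.
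$$
This proves~\eqref{dual_bound}.

In each of the cells provided by 2), select one coordinate $i$ with
$|z_i|\ge\delta$ and put $x_i=\sign z_i$; let the other coordinates of $x$ be
zero. The matrix $x$ has at most $b_0$ nonzero columns, with at most $s_0$
nonzero entries in each. Hence
$$
\|x\|_{p_1,p_2}\le s_0^{1/p_1}b_0^{1/p_2},\qquad
\langle x,z\rangle\ge\delta\eps^2s_0b_0/16.
$$
As $z\perp Q$, the distance in $\ell_{q_1,q_2}^{s,b}$ from $x/\|x\|_{p_1,p_2}$ to
$Q$ is at least
$$
\frac{\langle x,z\rangle}{\|x\|_{p_1,p_2}\|z\|_{q_1',q_2'}}
\ge\frac{\delta\eps^2}{32}\,s_0^{1/q_1-1/p_1}b_0^{1/q_2-1/p_2}
\ge\frac{\eps^{5/2}}{100}\,d_0.
$$
Part A) is proved.

\paragraph{B) Upper bounds.}

The construction rests on the fact that the periodic continuations of a basis
vector with large and close periods meet only at their starting point.

\begin{lemma}
    \label{lem_periods}
    Let $k\in\mathbb N$, and let $r\ge1$ be a real number with $kr^2\le b$. There
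    are subspaces $V_1,\ldots,V_k\subset\R^b$ of dimension at most $4b/r$ with
    the following property. For every $j\in\{1,\ldots,b\}$ one can find pairwise
    disjoint sets $S_1,\ldots,S_k\subset\{1,\ldots,b\}$ such that $|S_a|\le r$
    and $e_j+\one_{S_a}\in V_a$ for all $a$.
\end{lemma}

\begin{proof}
    Put $m=\lceil b/r\rceil$, so that $k\le m\le2b/r$. Let $V_a$ consist of the
    sequences with period $m+a$; then $\dim V_a\le2m\le4b/r$. Let $S_a$ be the
    set of indices $j'\ne j$ congruent to $j$ modulo $m+a$. Clearly,
    $e_j+\one_{S_a}\in V_a$ and $|S_a|\le b/m\le r$. The greatest common divisor
    of two different periods divides their difference, so it is less than $k$.
    Their least common multiple therefore exceeds $m^2/k\ge b$ and cannot divide
    $j'-j$. Thus the sets $S_a$ are disjoint.
\end{proof}

\begin{lemma}
    \label{lem_approx}
    Let $p_2<q_2$, $k\in\mathbb N$, $k^4\le b$, and suppose that either
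    $$
    \mbox{a) } q_2>2,\qquad\mbox{or}\qquad
    \mbox{b) } q_1<\min\{p_1,q_2\}\mbox{ and }k\le s.
    $$
    Then there is a subspace $Q\subset\ell_{q_1,q_2}^{s,b}$ such that
    $$
    \dim Q\le4Nk^{-\theta},\qquad
    \dist(x,Q)\le3k^{-\theta}d_0\quad\mbox{for all }x\in B_{p_1,p_2}^{s,b},
    $$
    where $\theta>0$ depends only on the tuple and on the case.
\end{lemma}

\begin{proof}
    Here $d_0=s^{(1/q_1-1/p_1)_+}$, so $\|u\|_{q_1}\le d_0\|u\|_{p_1}$ for
    $u\in\R^s$. We first approximate matrices with one nonzero column. Namely, we
    find $\alpha\in(0,1]$ and $Q$ such that, for all $u\in\R^s$ and all $j$,
    \begin{equation}
        \label{one_column}
        \dim Q\le4Nk^{-\alpha/2},\qquad
        \dist(u\otimes e_j,Q)\le2k^{-\alpha/2}d_0\|u\|_{p_1}.
    \end{equation}

    We will choose a number $r\in[1,k^{3/2}]$ and subspaces
    $U_1,\ldots,U_k\subset\R^s$. Since $kr^2\le b$, Lemma~\ref{lem_periods}
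    applies, and we put $Q:=\sum_aU_a\otimes V_a$. If $u=\sum_au_a$ with
    $u_a\in U_a$, then $Q$ contains the matrix
    $$
    \sum_au_a\otimes(e_j+\one_{S_a})=u\otimes e_j+\sum_au_a\otimes\one_{S_a}.
    $$
    The terms of the last sum occupy disjoint sets of at most $r$ columns. Hence
    \begin{equation}
        \label{general}
        \dim Q\le\frac{4b}r\sum_a\dim U_a,\qquad
        \dist(u\otimes e_j,Q)\le
        r^{1/q_2}\bigl\|(\|u_a\|_{q_1})_{a=1}^k\bigr\|_{q_2}.
    \end{equation}

    In case a) take $\alpha=1-2/q_2$, $r=k^{1+\alpha/2}$, $U_a=\R^s$ and
    $u_a=u/k$. Then~\eqref{general} implies~\eqref{one_column}, because
    $\sum_a\dim U_a=ks$ and
    $$
    r^{1/q_2}k^{1/q_2-1}\|u\|_{q_1}=k^{-\alpha+\alpha/(2q_2)}\|u\|_{q_1}
    \le k^{-\alpha/2}d_0\|u\|_{p_1}.
    $$

    In case b) take $p=\min\{p_1,q_2\}$, $\alpha=1/q_1-1/p$ and $r=k^{\alpha/2}$.
    Split the rows into $k$ bands of size at most $\lceil s/k\rceil\le2s/k$. Let
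    $U_a$ consist of the vectors supported on the $a$-th band, and let $u_a$ be
    the part of $u$ on this band. Again~\eqref{general}
    implies~\eqref{one_column}, because $\sum_a\dim U_a=s$,
    $r^{1/q_2}\le k^{\alpha/2}$ and, by~\eqref{holder},
    $$
    \bigl\|(\|u_a\|_{q_1})_a\bigr\|_{q_2}
    \le\bigl\|(\|u_a\|_{q_1})_a\bigr\|_p
    \le(2s/k)^\alpha\|u\|_p
    \le2k^{-\alpha}d_0\|u\|_{p_1}.
    $$

    Now let $x\in B_{p_1,p_2}^{s,b}$ and $\lambda_j:=\|x[j]\|_{p_1}$, so that
    $\sum_j\lambda_j^{p_2}\le1$. Put
    $$
    \Lambda:=\{j\colon\lambda_j^{p_2}>k^{-\alpha/4}\},\qquad
    \theta:=\frac\alpha4\Bigl(\frac1{p_2}-\frac1{q_2}\Bigr)\le\frac\alpha4.
    $$
    Then $|\Lambda|\le k^{\alpha/4}$ and
    $\|(\lambda_j)_{j\notin\Lambda}\|_{q_2}
    \le\max_{j\notin\Lambda}\lambda_j^{1-p_2/q_2}\le k^{-\theta}$.
    Approximate each column with $j\in\Lambda$ by means of~\eqref{one_column},
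    and the remaining columns by zero. This gives
    $$
    \dist(x,Q)\le|\Lambda|\cdot2k^{-\alpha/2}d_0+k^{-\theta}d_0
    \le3k^{-\theta}d_0,
    $$
    while $\dim Q\le4Nk^{-\alpha/2}\le4Nk^{-\theta}$.
\end{proof}

To prove B), take $k=\lfloor t^{1/4}\rfloor$. If (ii) fails, we are in case a) of
Lemma~\ref{lem_approx}. If (iii) fails, we are in case b).

If (i) fails, then $q_1>\max\{p_1,2\}$, and we apply case a) to $1\times s$
matrices, with $(p_1,q_1)$ in the role of $(p_2,q_2)$. We get a subspace
$W\subset\ell_{q_1}^s$ with $\dim W\le4sk^{-\theta}$ and
$\dist(u,W)\le3k^{-\theta}\|u\|_{p_1}$ for all $u\in\R^s$. Let $Q$ be the space
of matrices whose columns all lie in $W$. Then $\dim Q\le4Nk^{-\theta}$ and, for
$x\in B_{p_1,p_2}^{s,b}$,
$$
\dist(x,Q)\le3k^{-\theta}\|x\|_{p_1,q_2}
\le3k^{-\theta}b^{(1/q_2-1/p_2)_+}=3k^{-\theta}d_0.
$$

So in all three situations
$d_n(B_{p_1,p_2}^{s,b},\ell_{q_1,q_2}^{s,b})\le3k^{-\theta}d_0$ for
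$n\ge4Nk^{-\theta}$. Since $4k^{-\theta}\le t^{-\theta/5}$ for large $t$, part B)
holds with $\gamma=\theta/5$. The Theorem is proved.

\end{document}
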